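\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bp}{\bm p}
\newcommand{\bu}{\bm u}
\newcommand{\bq}{\bm q}
\newcommand{\bk}{\bm\kappa}
\newcommand{\ci}{c_{\rm in}}
\newcommand{\co}{c_{\rm out}}
\newcommand{\cx}{c_\times}
\newcommand{\Di}{\Delta_{\rm in}}
\newcommand{\Do}{\Delta_{\rm out}}
\newcommand{\EE}{\mathbb E}

\title{Connecting the Color Glass Condensate to Incoherent Multiple Scattering at All Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The high-twist (HT) expansion and the sub-eikonal Color Glass Condensate (CGC) are known to agree through twist-4 for direct photons. We obtain the leading nuclear-enhanced term at every twist for the single-inclusive spectrum of any tree-level $1\to2$ splitting in the nuclear gluon field. For a nucleus of $N$ independent layers, which need not be thin or Gaussian, this term is determined by the gluon distribution and the positions of the layers. The error is smaller by one power of $N$, uniformly in $x$. One formula therefore covers the CGC limit, the incoherent HT limit, and the transition between them. For massless particles, the Landau--Pomeranchuk--Migdal interference carries the same color factor at all twists. This factor vanishes for direct photons, whose power corrections take a closed form that is independent of the ratio of nuclear length to coherence length.
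\end{abstract}

\section{Introduction}

A fast parton scatters repeatedly as it crosses a nucleus, and two frameworks describe the effect on hard spectra. The high-twist (HT) expansion~\cite{QS} organizes rescatterings as power corrections and retains those enhanced by the nuclear size. The Color Glass Condensate (CGC)~\cite{MV} sums them into Wilson lines, assuming that the coherence length $1/(xP_A^+)$ far exceeds the nuclear length $L$. Single-inclusive HT spectra are known at twist-4 in the incoherent region~\cite{GQ,KVX,heavy}. All-twist sums exist for momentum broadening~\cite{Fries,MM} and for a class of coherent corrections~\cite{QV}.

Fu, Kang, Salazar, Wang and Xing showed that the two frameworks agree through twist-4 for direct photons, once longitudinal phases and Landau--Pomeranchuk--Migdal (LPM) interference are restored in the CGC~\cite{Fu1,Fu2,Fu3}; see Ref.~\cite{review} for a review. Their result involves four-gluon correlators that remain to be evaluated in the transition region, and Ref.~\cite{Fu3} leaves higher twists and other processes open. Finite coherence lengths are also treated by Green-function methods~\cite{BDMPS,Zakharov,KST,WG,ADR}. There each scattering is instantaneous, so the longitudinal correlations that give the gluon distribution its shape in $x$ are absent.

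In this paper, we calculate the leading nuclear-enhanced term at every twist, for all $1\to2$ splittings and at arbitrary coherence length. Our assumption on the target is that it consists of independent layers of finite thickness. We first write the cross section as a product of single-layer averages and expand each of them in twist. We then sum over layers, with an error bound that is uniform in $x$. The main result is Eq.~\eqref{eq:main}. We finally show that LPM interference cancels at every twist for direct photons, and give it explicitly through twist-6 for massless quarks and gluons.

\section{Multiple Scattering in a Nucleus of Finite Length}

We consider a particle $a$, with momentum $k^-$ and no transverse momentum, that splits into $b+c$. Particle $b$ is observed with momentum fraction $0<\xi<1$ and transverse momentum $\bp$, while $c$ is integrated over. This includes direct photons and Drell--Yan pairs ($q\to\gamma^{(*)}q$), light and heavy partons ($q\to qg$, $g\to gg$, $g\to q\bar q$), and semi-inclusive deep inelastic scattering ($\gamma^{(*)}\to q\bar q$). Hadronic spectra follow by convolution with parton distributions and fragmentation functions.

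As in Ref.~\cite{Fu3}, we work at tree level and keep the component $A^+(t,\bm y)$ of the nuclear field, with $t\equiv y^-$. We use the standard light-front description~\cite{Zakharov,KST,ADR}. A particle with minus momentum $P^-$ and color generators $T^e$ keeps its helicity and evolves with the Hamiltonian
\[
\frac{\bm P^2+m^2}{2P^-}-{\cal A},\qquad {\cal A}=gA^{+,e}(t,\bm X)T^e .
\]
The splitting vertex is that of the vacuum.

Let $\bm K$ be the total transverse momentum, $\bk=\xi\bm K$, and $\bu=\bp-\bk$ the relative momentum. The energy denominator and the light-front wave function are
\begin{equation}
\Omega(\bu)=\frac{\bu^2+\epsilon^2}{2\xi(1-\xi)k^-},\qquad
\psi(\bu)=\frac{(v\bu,\,v_0)}{\bu^2+\epsilon^2},
\end{equation}
with $\epsilon^2=(1-\xi)m_b^2+\xi m_c^2-\xi(1-\xi)m_a^2\ge0$. The constants $v,v_0$ are chosen so that $\psi(\bu)\cdot\psi(\bu')$ is the product of two wave functions, summed over final and averaged over initial spins and colors. Thus $|\psi|^2\dd\xi\,\dd^2\bu$ is the splitting probability. For massless particles, $v_0=0$ and $v^2=\alpha P_{ba}(\xi)/(2\pi^2)$, where $P_{ba}$ is the splitting function and $\alpha$ the relevant coupling. The nucleus is probed at $x=\Omega(\bp)/P_A^+$.

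The color vertex ${\cal C}$ is normalized to ${\cal C}^\dagger{\cal C}=1$ and obeys $(T_b+T_c){\cal C}={\cal C}T_a$. In terms of the Casimirs we define
\begin{equation}
\begin{gathered}
\ci=\xi^2C_a,\qquad \co=C_b,\qquad \cx=\tfrac12\xi(C_a+C_b-C_c),\\
\Di=\ci-\cx,\qquad \Do=\co-\cx,\qquad \Lambda=\Di+\Do .
\end{gathered}
\label{eq:color}
\end{equation}
The first line gives the values of $(\xi T_a)^2$, $T_b^2$ and $\xi T_a\!\cdot T_b$ on the image of ${\cal C}$, with $T_a=T_b+T_c$.

Let $U_a$ and $U_{bc}=U_bU_c$ be the interaction-picture evolution operators, and let $\Psi(t)|\bm K\rangle=\int\dd^2\bu\,\psi(\bu)e^{i\Omega(\bu)t}\,{\cal C}\,|\bm K,\bu\rangle$. Up to a phase, the amplitude is
\begin{align}
M&=\int\dd t\;U_{bc}(\infty,t)\,\partial_t\Psi(t)\,U_a(t,-\infty)\nonumber\\
&=i\int\dd t\;U_{bc}(\infty,t)\,[{\cal A}_{bc}\Psi-\Psi{\cal A}_a](t)\,U_a(t,-\infty).
\label{eq:amp}
\end{align}
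The second line follows by partial integration with adiabatic switching. For $q\to\gamma q$, the Dyson series consists of the diagrams in the master expression of Ref.~\cite{Fu3}. For $k^-\to\infty$, the evolution operators become Wilson lines $V$, and $M=V_{bc}\Psi-\Psi V_a$ is the CGC amplitude.

We take the nucleus to consist of $N$ non-overlapping layers of thickness $\ell$,
\begin{equation}
A^+(t,\bm y)=\sum_{j=1}^N\frac1\ell\,\hat A_j\Big(\frac{t-t_j}{\ell},\bm y\Big),
\qquad t_{j+1}-t_j\ge\ell ,
\label{eq:model}
\end{equation}
where $\hat A_j(\tau,\bm y)$ is supported in $0\le\tau\le1$. We make three assumptions.
\begin{enumerate}
\item The fields $\hat A_j$ are independent and identically distributed.
\item Their distribution is invariant under transverse translations, transverse rotations and global color rotations.
\item All moments of $\hat A_j$ and of its transverse derivatives are bounded in $\tau$. This is the ultraviolet cutoff implicit in a tree-level collinear expansion.
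\end{enumerate}
The positions $t_j$ and the correlations inside a layer are otherwise arbitrary. For layers one nucleon thick, $N\propto A^{1/3}$. The transverse area is $S_\perp$.

The last integrand in Eq.~\eqref{eq:amp} vanishes between layers, so
\[
M=\sum_jU_{bc}^{N}\cdots U_{bc}^{j+1}\,B^j\,U_a^{j-1}\cdots U_a^{1}.
\]
Here $U^j$ is the evolution across layer $j$, and $B^j$ is the amplitude~\eqref{eq:amp} for that layer alone. We measure the spectrum in a bin described by a smooth real function $\varphi(\bp)$ of compact support away from $\bp=0$,
\begin{equation}
\Sigma[\varphi]=\int\dd^2\bp\,\varphi(\bp)\Sigma(\bp)=\langle M^\dagger\!\cdot\varphi M\rangle_{\bm K=0},
\qquad
\Sigma(\bp)=\frac1{S_\perp}\frac{\dd\sigma}{\dd\xi\,\dd^2\bp}.
\end{equation}

The layers can now be averaged one at a time, starting from the last. For a layer at $t=0$ we define
\begin{equation}
\begin{aligned}
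{\cal D}_af&=\langle U_a^\dagger fU_a\rangle,&\quad
{\cal D}_b\varphi&=\langle U_b^\dagger\varphi U_b\rangle,&\quad
{\cal T}\chi&=\langle U_a^\dagger\chi U_{bc}\rangle,\\
{\cal S}\varphi&=\langle B^\dagger\!\cdot\varphi B\rangle,&
{\cal L}\varphi&=\langle B^\dagger\varphi U_{bc}\rangle,&
{\cal E}\chi&=\langle U_a^\dagger\chi\cdot B\rangle .
\end{aligned}
\label{eq:maps}
\end{equation}
By translation and color invariance, $f(\bk)$ and $\varphi(\bp)$ remain scalar functions under these maps. The operator $\chi$ maps $bc$ to $a$ and conserves $\bm K$. It is a function $\chi(\bk,\bp)$ that carries the index of $\psi$ and takes values in the finite-dimensional space of invariant color tensors. After both splittings have occurred, $U_c$ cancels by unitarity.

Moving the layers to their positions inserts the phases $\Phi_m=e^{-i\Omega(\bu)(t_{m+1}-t_m)}$. We obtain the exact expression
\begin{align}
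\Sigma[\varphi]={}&\sum_j{\cal D}_a^{j-1}{\cal S}\,{\cal D}_b^{N-j}\varphi\,\Big|_{\bk=0}\nonumber\\
&+2\,{\rm Re}\sum_{i<j}{\cal D}_a^{i-1}{\cal E}\,\Phi_i{\cal T}\Phi_{i+1}\cdots{\cal T}\Phi_{j-1}\,{\cal L}\,{\cal D}_b^{N-j}\varphi\,\Big|_{\bk=0}.
\label{eq:exact}
\end{align}
The first sum describes splittings induced by a single layer. The second is the LPM interference between layers $i$ and $j$.

\section{Twist Expansion for One Layer}

In the collinear expansion, each transverse derivative adds one unit of twist, while an undifferentiated $A^+$ adds none. We therefore replace $A^+(t,\bm y)$ by $A^+(t,\lambda\bm y)$. The twist-$r$ term is the coefficient of $\lambda^r$, denoted by a superscript $(r)$. We fix $\xi$, the masses and the bin, and let $x_0$ be the value of $x$ at a reference point in the bin. All kinetic energies scale as $1/k^-$. The maps~\eqref{eq:maps} thus depend on $\ell$ and $k^-$ only through
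\[
\delta=x_0P_A^+\ell .
\]

Expand $A^+(t,\lambda\bm X)$ about $\bm X=0$. The term $A^+(t,\bm0)$ commutes with the kinetic energy and exponentiates into a Wilson line $W(t)$. At order $\lambda^r$, the other terms give at most $r$ insertions of field derivatives, multiplied by powers of $\bm X(t)=i\nabla_{\bm P}+t\bm P/P^-$. Their averages are finite by the third assumption. Each coefficient of each map is therefore a differential operator of finite order in the momenta, followed by $\int\dd^2\bp$ for ${\cal S}$ and ${\cal E}$. It depends smoothly on the momenta for $\bu\ne0$, and smoothly on $\delta\ge0$.

At order $\lambda^0$ the field only rotates color, so $B=0$ and ${\cal D}_a={\cal D}_b={\cal T}=1$. Odd orders vanish by rotation invariance. The first nontrivial order is $\lambda^2$, and it involves
\begin{equation}
\bm E^e(\Omega)T^e=g\int_0^\ell\dd t\,e^{i\Omega t}\,W^\dagger(t)\nabla A^+(t,\bm0)W(t),
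\qquad
\mu^2(\Omega)=\frac{\langle\bm E^{e*}\!\cdot\bm E^e\rangle}{N_c^2-1}.
\end{equation}
With the usual relation between target averages and nuclear matrix elements~\cite{Fu3}, $xf_{g/A}(x)$ equals $S_\perp\langle|\bm E(xP_A^+)|^2\rangle/(\pi g^2)$, with $\bm E$ evaluated for the whole nucleus. Cross terms between layers vanish because the later layer has $\langle\bm E^e\rangle=0$. Hence
\begin{equation}
Q^2(x)\equiv N\mu^2(xP_A^+)=\frac{4\pi^2\alpha_s}{N_c^2-1}\,\frac{xf_{g/A}(x)}{S_\perp}.
\label{eq:Q}
\end{equation}
We write $\mu^2=\mu^2(0)$ and $Q_0^2=N\mu^2$. The quark saturation scale is $Q_s^2=C_FQ_0^2$.

We first evaluate ${\cal D}_a$, ${\cal D}_b$ and ${\cal S}$ at arbitrary $\delta$. The Heisenberg equation gives
\[
U^\dagger\bm PU=\bm P+\lambda\bm E^e(0)T^e+\lambda^2\bm R^eT^e+\cdots .
\]
The second-order term is linear in the generators, since it arises from $\nabla\nabla A^+$ or from a commutator. Color invariance gives $\langle\bm R^e\rangle=0$. Only the square of $\bm E$ then contributes to the average of $f(U^\dagger\bm PU)$, and
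\begin{equation}
{\cal D}_a^{(2)}=\tfrac14\mu^2\ci\nabla_{\bk}^2,\qquad
{\cal D}_b^{(2)}=\tfrac14\mu^2\co\nabla_{\bp}^2 .
\label{eq:D}
\end{equation}
For $B$ we use $\Psi\bm X_a=[\xi\bm X_b+(1-\xi)\bm X_c]\Psi$ and $\bm X_b-\bm X_c=i\nabla_{\bu}$ in the Schr\"odinger picture. Equation~\eqref{eq:amp} gives
\[
B^{(1)}=-W_{bc}(\ell)\,E_\alpha^e(\Omega(\bu))\,(T_b-\xi T_a)^e\,\nabla_\alpha\psi(\bu)\,{\cal C}.
\]
Since $(T_b-\xi T_a)^2=\Lambda$, its square is
\begin{equation}
{\cal S}^{(2)}\varphi=\frac1N\int\dd^2\bp\,\varphi(\bp)\,\Sigma_{\rm LT}(\bp-\bk),
\qquad
\Sigma_{\rm LT}(\bp)=\frac\Lambda2\,Q^2(x)\,\nabla_\alpha\psi\cdot\nabla_\alpha\psi .
\label{eq:S}
\end{equation}
Here $\Sigma_{\rm LT}$ is the leading-twist spectrum. Shifts and derivatives of its argument also act on $x=\Omega(\bp)/P_A^+$.

The other three maps will be needed only at $\delta=0$. There $B=V_{bc}\Psi-\Psi V_a$, with
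\[
V(\lambda\bm X)=V(\bm0)\exp[i\lambda\bm X\cdot\bm E^e(0)T^e+O(\lambda^2)].
\]
The factors $V(\bm0)$ cancel in Eq.~\eqref{eq:maps}. The $\lambda^2$ term in the exponent is linear in the generators and averages to zero. What remains is $\langle E^e_\alpha E^f_\beta\rangle=\frac12\mu^2\delta_{\alpha\beta}\delta^{ef}$, which produces scalar products of generators. These act on ${\cal C}$ as numbers, so $\chi$ stays proportional to ${\cal C}^\dagger$.

To this order, the layer therefore acts as a pair of classical kicks, $\bk\to\bk+\bq$ and $\bp\to\bp+\bq'$. The kicks have zero mean and covariances
\begin{equation}
\EE\,q_\alpha q_\beta=\tfrac12\mu^2\ci\delta_{\alpha\beta},\qquad
\EE\,q'_\alpha q'_\beta=\tfrac12\mu^2\co\delta_{\alpha\beta},\qquad
\EE\,q_\alpha q'_\beta=\tfrac12\mu^2\cx\delta_{\alpha\beta}.
\label{eq:kicks}
\end{equation}
Through second order in the kicks,
\begin{align}
{\cal T}\chi&=\EE\,\chi(\bk+\bq,\bp+\bq'),\nonumber\\
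{\cal L}\varphi&=\EE\,[\psi(\bu)-\psi(\bu+\bq'-\bq)]\,\varphi(\bp+\bq'),\nonumber\\
{\cal E}\chi&=\int\dd^2\bp\;\EE\,[\psi(\bu)-\psi(\bu+\bq'-\bq)]\cdot\chi(\bk+\bq,\bp+\bq').
\label{eq:thin}
\end{align}
We shift $\bp\to\bp+\bq-\bq'$ in the last line and expand. This gives
\begin{equation}
\begin{gathered}
{\cal L}^{(2)}\varphi=-\frac{\mu^2}{4}\,{\cal O}_{\rm out}(\bu)\varphi,\qquad
{\cal E}^{(2)}\chi=\frac{\mu^2}{4}\int\dd^2\bp\;{\cal O}_{\rm in}(\bu)\cdot\chi,\\
{\cal O}_{\rm in,out}(\bu)=\Lambda\nabla^2\psi(\bu)+2\Delta_{\rm in,out}\nabla_\alpha\psi(\bu)\,D_\alpha .
\end{gathered}
\label{eq:LE}
\end{equation}
The derivative $\bm D=\nabla_{\bk}+\nabla_{\bp}$ annihilates every function of $\bu$.

\section{CGC--High-Twist Correspondence at Arbitrary $x$}

We now extract the order $\lambda^{2n+2}$ of Eq.~\eqref{eq:exact} for $0\le\delta\le\delta_{\max}$. The constant $\delta_{\max}$ is arbitrary, and the choice $\delta_{\max}=P_A^+\ell$ covers all $x_0\le1$. Below, $C$ and the constants in $O(\cdot)$ may depend on $n$, $\varphi$, $\xi$, the process, the distribution of $\hat A$, and $\delta_{\max}$. They do not depend on $N$, on the positions $t_j$, or on $k^-$.

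Call a layer active if it contributes a positive power of $\lambda$. Each active layer costs at least $\lambda^2$, so there are at most $n+1$ of them. Layers that carry ${\cal S}$, ${\cal L}$ or ${\cal E}$ are always active. An inactive layer acts as the identity, and the phases on its two sides merge. For a given set of active layers, the number of terms is bounded by a constant.

Each term of the first sum in Eq.~\eqref{eq:exact} is bounded and independent of the $t_j$. Terms with at most $n$ active layers add up to $O(N^n)$. In the remaining terms, all $n+1$ active layers contribute exactly $\lambda^2$. There are $\binom{N}{n+1}$ choices of these layers, and any one of them can carry ${\cal S}$. By Eqs.~\eqref{eq:D} and~\eqref{eq:S}, the first sum equals, up to $O(N^n)$, the integral of $\varphi$ against
\begin{equation}
\Sigma_{\rm inc}^{(2n+2)}(\bp)=\frac{h_n(\ci,\co)}{(n+1)!}\left(\frac{Q_0^2}{4}\nabla_{\bp}^2\right)^{\!n}\Sigma_{\rm LT}(\bp).
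\label{eq:inc}
\end{equation}
Here $h_n$ is the sum of all monomials of degree $n$ in its arguments.

The interference sum needs more care, because derivatives of the phases produce powers of $z_{ij}=x_0P_A^+(t_j-t_i)$, which can be large. Write $\Omega(\bu)=x_0P_A^+\,\omega(\bu)$, where $\omega$ is independent of $k^-$. After all derivatives are taken and $\bk$ is set to zero, each term has the form
\begin{equation}
G=\int\dd^2\bp\;e^{-iz_{ij}\omega(\bp)}\,\gamma(\bp;\delta,\{\zeta\}).
\label{eq:G}
\end{equation}
The variables $\zeta\in[0,z_{ij}]$ are the distances between consecutive active layers from $i$ to $j$, multiplied by $x_0P_A^+$. The function $\gamma$ is a polynomial in the $\zeta$, with coefficients that are smooth in $(\bp,\delta)$ and supported in the bin. Only finitely many such functions occur at given $n$.

Since $\nabla\omega\propto\bp$ does not vanish in the bin, we can integrate by parts as often as needed. This gives
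\begin{equation}
|G|+|\partial_\delta G|\le\frac{C}{(1+z_{ij})^2},
\label{eq:bound}
\end{equation}
with the derivative taken at fixed $z_{ij}$ and $\zeta$. In particular, terms with at most $n$ active layers again add up to $O(N^n)$.

In the terms with $n+1$ active layers, we set $\delta=0$ in the single-layer maps and keep the phases between layers. The layers do not overlap, so $z_{ij}\ge(j-i)\delta$. There are at most $N^n$ choices for the active layers other than $j$. The total error is therefore at most
\begin{equation}
CN^n\sum_{m=1}^{\infty}\frac{\delta}{(1+m\delta)^2}\le CN^n .
\label{eq:key}
\end{equation}
This estimate makes the result uniform in $x$. At small $\delta$, many layers interfere, but each is effectively thin. At $\delta\sim1$, the thickness matters, but only nearby layers interfere.

The surviving terms contain only the second-order maps in Eqs.~\eqref{eq:D}, \eqref{eq:thin} and~\eqref{eq:LE}. To sum them, we give every layer $r$ an independent Gaussian pair of kicks $(\bq_r,\bq'_r)$ with covariance~\eqref{eq:kicks}. Averaging over a pair reproduces ${\cal D}_a$, ${\cal D}_b$ or ${\cal T}$ through second order. Higher moments of a pair, and the kicks of layers $i$ and $j$, produce terms of the form~\eqref{eq:G} with at most $n$ active layers. They contribute $O(N^n)$.

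We take the final momentum of $b$ as the integration variable. The relative momentum behind layer $m$ and the accumulated phase are then
\begin{equation}
\bu_m=\bp-\sum_{r\le m}\bq_r-\sum_{r>m}\bq'_r,\qquad
\Theta_{ij}=\sum_{m=i}^{j-1}\Omega(\bu_m)(t_{m+1}-t_m).
\label{eq:path}
\end{equation}
The interference sum becomes
\begin{equation}
\Sigma_{\rm LPM}[\varphi]=-\frac{Q_0^4}{8N^2}\sum_{i<j}\int\dd^2\bp\;
\EE\Big[\cos\Theta_{ij}\;{\cal O}_{\rm in}(\bu_i)\cdot{\cal O}_{\rm out}(\bu_j)\Big]\varphi(\bp),
\label{eq:lpm}
\end{equation}
where $\bm D$ acts only on $\varphi$. The average is defined by Taylor expansion in the kicks. Its term of order $Q_0^{2n+2}$, denoted $\Sigma_{\rm LPM}^{(2n+2)}$, is a finite sum of Wick contractions.

We have thus shown that, for every $n\ge0$,
\begin{equation}
\boxed{\;\Sigma^{(2n+2)}[\varphi]=\Sigma_{\rm inc}^{(2n+2)}[\varphi]+\Sigma_{\rm LPM}^{(2n+2)}[\varphi]+R_n,\qquad |R_n|\le CN^n\;}
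\label{eq:main}
\end{equation}
uniformly in the layer positions and in $0\le x_0P_A^+\ell\le\delta_{\max}$. The natural size of the explicit terms is $Q_0^{2n+2}\propto N^{n+1}$. They involve the target only through $xf_{g/A}(x)$ and the $t_j$. All higher correlations within a layer are confined to $R_n$.

Both known limits are contained in Eq.~\eqref{eq:main}. For $k^-\to\infty$, its left side is the twist expansion of the eikonal CGC. In the opposite regime, Eq.~\eqref{eq:bound} gives
\[
\big|\Sigma_{\rm LPM}^{(2n+2)}[\varphi]\big|\le\frac{CN^{n+1}}{x_0P_A^+N\ell},
\]
and only the incoherent series~\eqref{eq:inc} survives. Gaussian kicks also underlie the harmonic-oscillator approximation of the Green-function method~\cite{Zakharov,KST,WG}. Here their use is derived for the interference term, while the incoherent term keeps the full dependence on $x$.

At twist-4 we set $\bu_m=\bp$ in Eq.~\eqref{eq:lpm}. The sum over pairs gives the squared longitudinal form factor of the nucleus,
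\begin{equation}
{\cal F}(x)=\Big|\frac1N\sum_je^{ixP_A^+t_j}\Big|^2=\frac1N+\frac2{N^2}\sum_{i<j}\cos[xP_A^+(t_j-t_i)].
\end{equation}
After partial integration, and to the accuracy of Eq.~\eqref{eq:main},
\begin{align}
\Sigma^{(4)}={}&\frac{Q_0^2}{8}(\ci+\co)\nabla^2\Sigma_{\rm LT}
-\frac{Q_0^4}{4}\Di\Do\,\nabla_\alpha\nabla_\beta\big({\cal F}\,\nabla_\alpha\psi\cdot\nabla_\beta\psi\big)\nonumber\\
&-\frac{Q_0^4\Lambda^2}{16}\Big[{\cal F}\,|\nabla^2\psi|^2-2\nabla_\alpha\big({\cal F}\,\nabla^2\psi\cdot\nabla_\alpha\psi\big)\Big].
\label{eq:T4}
\end{align}
This holds for arbitrary masses and virtualities. The only term that is not a total derivative is the familiar double-scattering shadowing correction~\cite{KK}. The longitudinal form factor has also been used as an interpolation prescription for dilepton spectra~\cite{interp}. Equation~\eqref{eq:T4} shows that the differential spectrum involves its derivatives as well.

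\section{LPM Interference for Massless Particles}

For massless particles, $\psi=v\bu/\bu^2$ obeys $\nabla^2\psi=0$ at $\bu\ne0$. Its gradient $\nabla_\alpha\psi_\beta=v(\delta_{\alpha\beta}-2\hat u_\alpha\hat u_\beta)/\bu^2$ is proportional to a reflection matrix. The product of the two reflections in Eq.~\eqref{eq:lpm} is a rotation by $2\theta_{ij}$, where $\theta_{ij}$ is the angle between $\bu_i$ and $\bu_j$. Only its symmetric part survives the contraction with $D_\alpha D_\beta$. Therefore
\begin{equation}
\Sigma_{\rm LPM}(\bp)=-\Di\Do\,\frac{v^2Q_0^4}{2N^2}\,\nabla_{\bp}^2\sum_{i<j}
\EE\left[\frac{\cos\Theta_{ij}\cos2\theta_{ij}}{\bu_i^2\,\bu_j^2}\right].
\label{eq:lpm0}
\end{equation}
The factor $\Di\Do$ multiplies the interference at every twist. Its ingredients are listed in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{ccc}
\hline
$a\to b\,(c)$ & $\Di$ & $\Do$\\
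\hline
$q\to\gamma\,(q)$ & $\xi^2C_F$ & $0$\\
$\gamma\to q\,(\bar q)$ & $0$ & $C_F$\\
$q\to q\,(g)$ & $\xi^2C_F+\xi/(2N_c)$ & $C_F+\xi/(2N_c)$\\
$q\to g\,(q)$ & $\xi^2C_F-\xi N_c/2$ & $N_c(1-\xi/2)$\\
$g\to g\,(g)$ & $N_c\,\xi(\xi-1/2)$ & $N_c(1-\xi/2)$\\
$g\to q\,(\bar q)$ & $N_c\,\xi(\xi-1/2)$ & $C_F-\xi N_c/2$\\
\hline
\end{tabular}
\caption{Color factors of the LPM interference. The particle in parentheses is unobserved.}
\label{tab}
\end{table}

Since now $x\propto p^2$, we have $\nabla^2[f(x)/p^{2m}]=4(m-x\partial_x)^2f(x)/p^{2m+2}$. Equation~\eqref{eq:inc} becomes
\begin{equation}
\Sigma_{\rm inc}^{(2n+2)}=\frac{v^2\Lambda\,h_n(\ci,\co)}{(n+1)!}\,\frac{Q_0^{2n}}{p^{2n+4}}
\prod_{m=2}^{n+1}(m-x\partial_x)^2\,Q^2(x),
\label{eq:inc0}
\end{equation}
and the full twist-4 term reduces to
\begin{equation}
\Sigma^{(4)}=\frac{v^2Q_0^2}{p^6}\,(2-x\partial_x)^2
\left[\frac\Lambda2(\ci+\co)\,Q^2(x)-\Di\Do\,Q_0^2\,{\cal F}(x)\right].
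\label{eq:T40}
\end{equation}

The first term can be checked against the diagrammatic HT calculation in Eqs.~(43)--(47) of Ref.~\cite{KVX}. In our variables, that result replaces $f_{g/A}$ in the leading-twist cross section by
\[
\frac{8\pi^2\alpha_s}{(N_c^2-1)\,p^2}\,(1-x\partial_x)^2\big[\xi^2C_aT^{(I)}_{g/A}+C_bT^{(F)}_{g/A}\big].
\]
On average, half of the layers lie on each side of the hard scattering. The initial- and final-state correlators then both equal $(N_c^2-1)Q_0^2f_{g/A}/(16\pi^2\alpha_s)$. With $x(1-x\partial_x)^2f=(2-x\partial_x)^2xf$, the two results agree, including their normalization.

The second term in Eq.~\eqref{eq:T40} continues this result to the CGC, and it can be large. For $q\to q\,(g)$ with $\xi$ near one, $N_c=3$ and $x\to0$, it lowers the bracket from $4Q_0^2$ to $\frac74Q_0^2$.

For higher twists, it is convenient to treat transverse vectors as complex numbers, with $p$ real. Then $\cos2\theta_{ij}/(\bu_i^2\bu_j^2)={\rm Re}\,(\bar u_iu_j)^{-2}$. The displacements $w_m=p-u_m$ satisfy $\EE\,w_iw_j=0$ and $\EE\,\bar w_iw_j=Q_0^2S(s,s')$, where $s=i/N\le s'=j/N$ and
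\begin{equation}
S(s,s')=\ci s+\cx(s'-s)+\co(1-s').
\end{equation}
Take equally spaced layers and $N\to\infty$ at fixed $Z=xP_A^+L$. Let $T=s'-s$ and $z=ZT$. The phase $\Theta_{ij}$ is $z$ times the mean of $|1-w/p|^2$ over $[s,s']$. One Wick contraction in the average of Eq.~\eqref{eq:lpm0} gives $Q_0^2J(\bar S,T)/p^6$, with
\[
J(\bar S,T)=\bar S\big[(4-z^2)\cos z+3z\sin z\big]-\Lambda T\big[(2-\tfrac16z^2)\cos z+z\sin z\big].
\]
Here $\bar S$ is $S$ with both arguments at the midpoint of $[s,s']$. Integrating over the midpoint gives the twist-6 interference,
\begin{equation}
\Sigma_{\rm LPM}^{(6)}=-2\Di\Do\,\frac{v^2Q_0^6}{p^8}\,(3-Z\partial_Z)^2\int_0^1\dd T\,(1-T)\,J\Big(\frac{\ci+\co}{2},T\Big).
\end{equation}

At $x=0$, all twists can be evaluated at once. We use
\[
\EE\,(\bar u_iu_j)^{-2}=\sum_k(k+1)^2k!\,\frac{(Q_0^2S)^k}{p^{2k+4}},\qquad
\int_{0<s<s'<1}S^k=\frac{k!\,h_k(\ci,\cx,\co)}{(k+2)!}.
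\]
Equations~\eqref{eq:lpm0} and~\eqref{eq:inc0} then add up to
\begin{align}
\Sigma^{(2n+2)}&=v^2(n+1)!\,\frac{Q_0^{2n+2}}{p^{2n+4}}\big[\Lambda h_n(\ci,\co)-2\Di\Do h_{n-1}(\ci,\cx,\co)\big]\nonumber\\
&=v^2(n+1)!\,\frac{Q_0^{2n+2}}{p^{2n+4}}\big[\ci^{n+1}+\co^{n+1}-2\cx^{n+1}\big].
\label{eq:cgc}
\end{align}
The second line follows from $h_n(\ci,\co)-\Do h_{n-1}(\ci,\cx,\co)=h_n(\ci,\cx)$ and the same identity with in and out exchanged.

This can be checked directly. Squaring the CGC amplitude $V_{bc}\Psi-\Psi V_a$ and keeping the second order in each layer gives $\EE\,|\psi(\bp-\sum\bq'_r)-\psi(\bp-\sum\bq_r)|^2$. Expanding both denominators in geometric series reproduces Eq.~\eqref{eq:cgc}.

We finally return to direct photons. Here $\Do=0$, so the interference~\eqref{eq:lpm0} vanishes at every twist. To the accuracy of Eq.~\eqref{eq:main}, and at any coherence length,
\begin{equation}
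E_\gamma\frac{\dd^3\sigma_{qA}^{(2n+2)}}{\dd^3\bm p_\gamma}
=\frac{H_q^{(2)}}{(n+1)!}\left(\frac{\xi^2Q_s^2}{p^2}\right)^{\!n}\,
\prod_{m=2}^{n+1}(m-x\partial_x)^2\;xf_{g/A}(x),
\label{eq:photon}
\end{equation}
where $H_q^{(2)}=e_q^2\alpha_{\rm em}\alpha_s\xi^2[1+(1-\xi)^2]/(N_cp^4)$. The case $n=1$ is the gluon channel of the incoherent result of Refs.~\cite{GQ,KVX}, which therefore stays valid down to $x=0$. Dropping the derivatives gives the CGC series. At leading order in the nuclear size, the mismatch found in Refs.~\cite{Fu1,Fu2,Fu3} is thus controlled by the shape of $xf_{g/A}$ alone. It does not depend on $xP_A^+L$. A related agreement between coherent emission and a broadening picture was found for soft gluons, in the logarithmic approximation, in Ref.~\cite{KM}.

For thin layers, $\ell=0$, the cancellation holds at any $N$ and without a remainder. Let $\rho(\bm l)$ be the Fourier transform of the dipole correlator of one layer, normalized to unit integral. Because the photon does not scatter, Eq.~\eqref{eq:maps} gives exactly
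\begin{equation}
{\cal L}\varphi=\varphi(\bp)\int\dd^2\bm l\,\rho(\bm l)\,[\psi(\bu)-\psi(\bu-\xi\bm l)]
=\varphi(\bp)\,\psi(\bu)\int_{\xi|\bm l|>|\bu|}\dd^2\bm l\,\rho(\bm l).
\label{eq:gauss}
\end{equation}
The last step is the standard azimuthal integral, or Gauss's law in two dimensions. All moments of $\rho$ are finite, so this expression vanishes to all orders in $\lambda$ after $\bm l\to\lambda\bm l$. Only the first sum in Eq.~\eqref{eq:exact} remains, and at $\ell=0$ it is independent of $k^-$. Every twist coefficient therefore equals its eikonal CGC value, however far apart the layers are.

The same holds for $\gamma\to q\bar q$, where
\[
{\cal E}\chi=\int\dd^2\bp\,\dd^2\bm l\,\rho(\bm l)\,\chi\cdot[\psi(\bu-\bm l)-\psi(\bu)]
\]
vanishes to all orders. Equation~\eqref{eq:gauss} also locates the ordinary LPM effect for photons. It requires a kick larger than the relative momentum, and such kicks lie outside the collinear expansion.

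\section{Summary}

We have calculated the leading nuclear-enhanced term at every twist for single-inclusive $1\to2$ spectra in $pA$ and $eA$ collisions. It is the sum of a broadened leading-twist spectrum and an explicit interference term. The error is smaller by one power of $A^{1/3}$, uniformly from the CGC limit to incoherent scattering. For massless particles, the interference is proportional to $\Di\Do$. It cancels for direct photons and photoproduction, but can be of order one relative to the incoherent correction for quarks and gluons.

These results hold at tree level, for the gluon field $A^+$ of a target with independent layers, and in smooth transverse-momentum bins. They are statements about each twist coefficient. We do not claim that the series converges, and Eq.~\eqref{eq:cgc} shows that its coefficients grow factorially. Target quarks, correlations between layers, and radiative corrections, including small-$x$ evolution, remain to be included.

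\begin{thebibliography}{99}
\bibitem{QS} J.-W. Qiu and G. Sterman, Nucl. Phys. B \textbf{353} (1991) 105 and 137.
\bibitem{MV} L. McLerran and R. Venugopalan, Phys. Rev. D \textbf{49} (1994) 2233.
\bibitem{GQ} X.-F. Guo and J.-W. Qiu, Phys. Rev. D \textbf{53} (1996) 6144.
\bibitem{KVX} Z.-B. Kang, I. Vitev and H. Xing, Phys. Rev. D \textbf{88} (2013) 054010, arXiv:1307.3557.
\bibitem{heavy} Z.-B. Kang, I. Vitev, E. Wang, H. Xing and C. Zhang, Phys. Lett. B \textbf{740} (2015) 23.
\bibitem{Fries} R. J. Fries, arXiv:hep-ph/0209275.
\bibitem{MM} A. Majumder and B. M\"uller, Phys. Rev. C \textbf{77} (2008) 054903.
\bibitem{QV} J.-W. Qiu and I. Vitev, Phys. Lett. B \textbf{632} (2006) 507.
\bibitem{Fu1} Y. Fu, Z.-B. Kang, F. Salazar, X.-N. Wang and H. Xing, arXiv:2310.12847.
\bibitem{Fu2} Y. Fu, Z.-B. Kang, F. Salazar, X.-N. Wang and H. Xing, arXiv:2406.01684.
\bibitem{Fu3} Y. Fu, Z.-B. Kang, F. Salazar, X.-N. Wang and H. Xing, \emph{Connecting High-Twist Expansion and Color Glass Condensate Dynamics}, arXiv:2611.18334.
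\bibitem{review} Z.-B. Kang, F. Salazar, X.-N. Wang and H. Xing, arXiv:2611.37043.
\bibitem{BDMPS} R. Baier, Yu. L. Dokshitzer, A. H. Mueller, S. Peign\'e and D. Schiff, arXiv:hep-ph/9604327; Nucl. Phys. B \textbf{483} (1997) 291.
\bibitem{Zakharov} B. G. Zakharov, JETP Lett. \textbf{63} (1996) 952; JETP Lett. \textbf{70} (1999) 176.
\bibitem{KST} B. Z. Kopeliovich, A. Sch\"afer and A. V. Tarasov, arXiv:hep-ph/9808378.
\bibitem{WG} U. A. Wiedemann and M. Gyulassy, arXiv:hep-ph/9906257.
\bibitem{ADR} N. Armesto, F. Dom\'inguez and A. Romero, arXiv:2603.26526.
\bibitem{KK} V. A. Karmanov and L. A. Kondratyuk, JETP Lett. \textbf{18} (1973) 266.
\bibitem{interp} \emph{Nuclear suppression of dileptons at forward rapidities}, arXiv:1012.2999, and references therein.
\bibitem{KM} Yu. V. Kovchegov and A. H. Mueller, Nucl. Phys. B \textbf{529} (1998) 451.
\end{thebibliography}

\end{document}
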